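# Boundary bubbles of almost minimal cylinders without residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rupflin and Schrecker proved that the boundary bubbles of almost minimal cylinders are branched minimal discs, provided the three-point condition degenerates slowly enough. We give a shorter proof, in which one Cauchy integral replaces both their residue estimates and their compactness theory for almost meromorphic functions. The proof needs a weaker rate condition. For the Teichmüller harmonic map flow from cylinders, a comparison with harmonic discs shows that neither a rate condition nor a separation condition is needed.

## 1. Introduction and results

Fix two disjoint $C^3$ Jordan curves $\Gamma^\pm\subset\mathbb R^n$, $n\ge3$. A map on $C_0=[-1,1]\times S^1$ *spans* them if its traces are continuous, weakly monotone parametrisations of these curves. Rupflin [R] constructed a gradient flow of the Dirichlet energy $E$ which deforms such a map together with the domain metric, adapting her work with Topping [RT] on closed surfaces. The map obeys a three-point condition on each boundary circle. If these conditions do not degenerate, the flow subconverges to a minimal cylinder or to two minimal discs.

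The degenerate case was treated by Rupflin and Schrecker [RS]. A harmonic disc then splits off at the boundary, and the difficulty is to show that it is conformal, since its Hopf differential could have four poles. They estimate the residues at the colliding marked points. Their conclusion for the flow requires that neither curve meets a minimal disc spanning the other, and that a coupling function slows down the degeneration. For related work with a free boundary condition, see Li, Liu and Zhu [LLZ].

We reprove their results without computing residues. In combination with [R], this gives [RS, Theorem 1.1] with those two requirements removed.

**Theorem 1.1.** *Let $\Gamma^\pm$ be any disjoint $C^3$ Jordan curves, and let the coupling function be smooth, positive and bounded. For all initial data the flow converges along some $t_i\to\infty$ to a branched minimal cylinder or to two branched minimal discs spanning $\Gamma^\pm$, in the sense of [R, Theorem 2.7] or of Theorem 1.2 below.*

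Global existence and the non-degenerate case are quoted from [R]; see [RS, Appendix A.1] for non-constant coupling. They enter only in Theorem 1.1, and no other statement here relies on a result of [RS].

To give the precise statements, we consider hyperbolic collars
$$\big([-Y^-,Y^+]\times S^1,\ g=\rho^2(ds^2+d\theta^2)\big),\qquad \rho=\frac{\ell}{2\pi\cos(\ell s/2\pi)},\qquad Y^\pm=\frac{2\pi}{\ell}\Big(\frac\pi2-c^\pm\ell\Big)\ge c_0.$$
Here $c^\pm\in[c_1,c_2]$, and $c_0,c_1,c_2>0$ are fixed. When studying one end, we translate and reflect so that the collar is $[0,L]\times S^1$ and that end is $\{s=0\}$. We write
$$z=s+\mathrm i\theta,\qquad w=e^{-z},\qquad Z_\Lambda=[0,\Lambda]\times S^1,$$
so that $w$ lies in the closure of the unit disc $D$. Derivatives and integrals are flat unless $g$ is displayed.

For $u\in H^1$ with $\Delta u\in L^2$, put
$$\phi=4u_z\cdot u_z=|u_s|^2-|u_\theta|^2-2\mathrm i\,u_s\cdot u_\theta,\qquad F=2u_z\cdot\Delta u.$$
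The Hopf differential is $\Phi=\phi\,dz^2$, and $\bar\partial\phi=F$ in the interior. A non-constant harmonic map with $\Phi=0$ is a branched minimal immersion. With $P^H_g$ the $L^2(g)$-projection onto the multiples of $ds^2-d\theta^2$, we set
$$\tau=\|\Delta_gu\|_{L^2(g)},\qquad \sigma=\|P_g^H(\operatorname{Re}\Phi)\|_{L^2(g)}.$$

The map $u$ is *stationary* at $\{s=0\}$ except at finitely many points if
$$\operatorname{Re}\int\big(\phi\,\bar\partial X+FX\big)=0\tag{1.1}$$
for all smooth fields $X=X^s+\mathrm iX^\theta$ that are supported near this circle, tangent to it, and zero at those points. This is the stationarity condition of [RS] in flat coordinates, and it is conformally invariant.

Fix distinct points $Q^1,Q^2,Q^3$ on a $C^3$ Jordan curve $\Gamma$. We call $u$ *admissible for $\Gamma$* if it spans $\Gamma$ on $\{s=0\}$ and is stationary there except at three marked points $P^j$ with $u(P^j)=Q^j$. The $g$-distances between the marked points are denoted by $\varepsilon_1\le\varepsilon_2\le\varepsilon_3$.

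Along the flow the metric has the form $h_{b,\varphi}^*G_\ell$. Here $(C_0,G_\ell)$ is isometric to the collar with $c^\pm=\arctan(c\ell)/\ell$, for a fixed $c>0$. The diffeomorphism $h_{b,\varphi}$ acts on the two boundary circles by the Möbius maps $M_{b^\pm,\varphi^\pm}$, where
$$M_{b,\varphi}(x)=e^{\mathrm i\varphi}\frac{x+b}{1+\bar bx}.$$
Let $\tilde u(t)$ be the map $u(t)$ transported to the collar, and let $\widehat P^j=e^{2\pi\mathrm ij/3}$. We use only the following parts of the definition of a stationary weak solution satisfying the energy inequality [R, Section 2.2]. None involves the coupling function.

- **(F1)** For almost every $t$, the map $\tilde u(t)$ is admissible at both ends, with marked points $M_{b^\pm,\varphi^\pm}(\widehat P^j)$. The energy is bounded and $\int_1^\infty(\tau^2+\sigma^2)\,dt<\infty$.
- **(F2)** The function $\ell(t)$ is locally Lipschitz and $|\dot\ell|\,\|\partial_\ell G_\ell\|_{L^2(G_\ell)}=\sigma/4$. The norm here is a positive continuous function of $\ell$.
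- **(F3)** Consider either boundary circle, and let $\gamma$ be the fixed regular $2\pi$-periodic $C^3$ parametrisation of its curve. Let $\mathcal K$ be the set of continuous non-decreasing $\xi:\mathbb R\to\mathbb R$ with $\xi-\mathrm{id}\in H^{1/2}(S^1)$ whose values $\xi(2\pi j/3)$ are those prescribed by the three-point condition. The trace of $u(t)$ is $\gamma(\xi(t))$ with $\xi(t)\in\mathcal K$, and
$$\int_0^T\!\!\int_{C_0}\big(\langle du,dW\rangle_g+\partial_tu\cdot W\big)\,dv_g\,dt\ge0$$
whenever $W\in L^2([0,T],H^1)$ has trace $\gamma'(\xi)(\psi-\xi)$ on this circle, with $\psi(t)\in\mathcal K$, and trace zero on the other.

Our result for the flow contains [RS, Theorem 1.3].

**Theorem 1.2.** *Suppose that $\max(|b^+(t)|,|b^-(t)|)\to1$ along such a solution. Then $\ell(t)\to0$. There are times $t_i\to\infty$ such that $b^\pm(t_i)\to b^\pm_\infty$, the angles $\varphi^\pm(t_i)$ converge modulo $2\pi$, and the maps $u_i=\tilde u(t_i)$ behave as follows at each end.*

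1. *If $|b_\infty^\pm|<1$, they converge to a branched minimal disc as in Theorem 1.3(a).*
2. *If $|b_\infty^\pm|=1$, they converge to a constant and form a bubble as in Theorem 1.3(b).*
3. *Each bubble is a branched minimal immersion, and $\|\Phi(u_i)\|_{L^1(Z_\Lambda)}\to0$ for every $\Lambda>0$.*

The convergence is described by the following counterpart of [RS, Theorem 1.4].

**Theorem 1.3.** *Let $u_i$ be admissible for $\Gamma$, with bounded energy and $\tau_i\to0$. Suppose that $\ell_i\to0$. Then a subsequence converges on $[0,\infty)\times S^1$ to a harmonic map $u_\infty$, weakly in $H^2_{loc}$ away from the limits of the marked points, and one of the following holds.*

*(a) The $\varepsilon_{i,1}$ stay away from zero. The convergence is strong in $H^1_{loc}$, and $u_\infty$ extends across $w=0$ to a branched minimal disc spanning $\Gamma$.*

*(b) At least two marked points tend to one point $P_*$. The limit $u_\infty$ is a constant in $\Gamma$, and the convergence is strong in $H^1_{loc}$ away from $P_*$. There are a point $\widehat P_*\in\partial D$, domains $\Omega_i$ exhausting $\overline D\setminus\{\widehat P_*\}$, and conformal diffeomorphisms $\hat f_i$ from $\Omega_i$ onto the half-collar at this end, such that $\hat f_i\to P_*$ locally uniformly and*
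$$\hat u_i:=u_i\circ\hat f_i\to\hat u_\infty\quad\text{in }H^1_{loc}(\overline D\setminus\{\widehat P_*\}).$$
*The bubble $\hat u_\infty$ is harmonic and spans $\Gamma$. Away from $\widehat P_*$ and the points $\widehat P^j=\hat f_i^{-1}(P_i^j)$, it is stationary and the convergence is also weak in $H^2_{loc}$.*

*The hypothesis $\ell_i\to0$ holds automatically if $\varepsilon_{i,1}\to0$, $\sigma_i\to0$, and the traces at the other end lie on a fixed closed curve disjoint from $\Gamma$.*

The main result of [RS], their Theorem 1.5, is contained in the next statement.

**Theorem 1.4.** *Given $\alpha,E_0>0$, there is $\bar\ell>0$, depending only on these numbers and the collar constants, with the following property. Let $u_i$ be admissible for $\Gamma$, with $E(u_i)\le E_0$ and $\ell_i\le\bar\ell$. Suppose that*
$$\varepsilon_{i,1}\to0,\qquad \lambda_i:=\tau_i+\sigma_i^2\to0,\qquad \alpha\le|\bar u_i(L_i)-\bar u_i(0)|\le R,$$
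*where $\bar u(s)$ is the mean of $u$ over $\{s\}\times S^1$ and $R<\infty$.*

*(i) We have $\ell_i\le C(\sigma_i^2+\tau_i^2)$, where $C$ has the same dependence as $\bar\ell$. Hence a subsequence forms a bubble $\hat u_\infty$ as in Theorem 1.3(b).*

*(ii) If $\lambda_i/\varepsilon_{i,2}\to0$, then $\hat u_\infty$ is a branched minimal immersion. Moreover, for every $\Lambda>0$ and all large $i$,*
$$\|\Phi(u_i)\|_{L^1(Z_\Lambda)}\le C\Big(1+\log\frac{\varepsilon_{i,2}}{\varepsilon_{i,1}}\Big)\frac{\lambda_i}{\varepsilon_{i,2}},\tag{1.2}$$
*where $C$ now also depends on $R$.*

The two rate conditions in [RS] have $\delta_i^{1-1/q}$ in place of $\lambda_i$, where $\delta_i=\tau_i+\sigma_i^4$ and $1<q<\sqrt2$. Since $\lambda_i\le2\delta_i^{1/2}\le2\delta_i^{1-1/q}$ for large $i$, both of their conclusions follow.

Section 2 derives the theorems from three lemmas, which are proved in Sections 3 and 4. The central one, Lemma 2.2, comes from multiplying $\phi$ by a cubic that vanishes at the marked points and applying Cauchy's formula. The rates in Theorem 1.4 are then integrals of the reciprocal of this cubic, and we need not distinguish whether two or three points collide.

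Several ideas are borrowed. From [RS] we keep the Möbius rescaling, the reflection of $\phi$, the use of the mean slope to bound $\ell$, and the cut-off at logarithmic distance from the boundary. Cauchy kernels normalised at three points are classical in Teichmüller theory, compare [AB]. The strong convergence in Section 2.3 follows Struwe's verification of the Palais–Smale condition for Plateau's problem [S]. Section 3 uses Heinz's device [H] of controlling the component tangent to $\Gamma$ by the normal ones.

## 2. Proof of the main results

We first collect the tools. Let $d(s)=\min(s,L-s)$. The definitions give
$$\rho^{-1}\simeq1+d,\qquad L\simeq\ell^{-1},\qquad \tau=\|\rho^{-1}\Delta u\|_{L^2},\qquad \Big|\int\rho^{-2}\operatorname{Re}\phi\Big|\simeq\sigma\Big(\int\rho^{-2}\Big)^{1/2}.\tag{2.1}$$
In particular $\|\Delta u\|_{L^2}\le C\tau$.

It suffices to check (1.1) for fields vanishing *near* the exceptional points. Indeed, if $X(P)=0$, then cutting $X$ off in small discs about $P$ keeps its gradient bounded, and $\phi,F\in L^1$. Also, (1.1) always holds for fields supported in the interior, so $X$ need only be supported away from the other end.

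Let $z^*=-\bar z$, and extend $\phi$ and $F$ across $\{s=0\}$ by $\phi(z^*)=\overline{\phi(z)}$ and $F(z^*)=-\overline{F(z)}$. Let $\psi$ be a complex test function on the doubled domain that vanishes at the exceptional points. Then
$$\int\big(\phi\,\bar\partial\psi+F\psi\big)=0.\tag{2.2}$$
The real part of this identity is (1.1) for $X(z)=\psi(z)-\overline{\psi(z^*)}$. The imaginary part follows on replacing $\psi$ by $\mathrm i\psi$.

The first lemma provides local compactness.

**Lemma 2.1.** *Let $B^+\subset\{s>0\}$ be a half-disc centred at $0$, with diameter $I$. Let $u_i\rightharpoonup u$ in $H^1(B^+)$ and $\Delta u_i\to0$ in $L^2$. Suppose that the traces on $I$ are continuous, lie on $\Gamma$ and converge uniformly, and that $u_i$ is stationary on $I$ except possibly at one point $x_i\to0$.*

*Then on a smaller half-disc the $u_i$ are bounded in $W^{1,3}$ for large $i$, and converge strongly in $H^1$. If there are no exceptional points, they are also bounded in $H^2$ there.*

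For the second lemma, let $A_T=[T,T+1]\times S^1$ and put
$$w_j=e^{-P^j},\qquad \Pi(w)=\prod_{j=1}^3(w-w_j),\qquad N(V)=1+\int_{e^{-V}}\frac{dA(w)}{|\Pi(w)|},$$
where $e^{-V}\subset\overline D$ is the image of $V$ under $z\mapsto e^{-z}$.

**Lemma 2.2.** *Let $u\in H^1(Z_{T+1})$, with $\Delta u\in L^2$, be stationary at $\{s=0\}$ except at $P^1,P^2,P^3$. For every measurable $V\subset Z_T$,*
$$\int_V|\phi|\le C\,N(V)\Big(\int_{Z_{T+1}}e^s|\nabla u||\Delta u|+e^T\int_{A_T}|\nabla u|^2\Big),$$
*with a universal constant $C$.*

If $u(z)=U(e^{-z})$ with $U$ harmonic on $D$, the bracket is $O(e^{-T})$. Letting $T\to\infty$ recovers a classical fact.

**Corollary 2.3.** *A harmonic map on $D$ which has finite energy and is stationary except at three boundary points is weakly conformal.*

Finally, we use the standard consequence of the Courant–Lebesgue lemma [S, Chapter I]: discs of bounded energy which span $\Gamma$ and satisfy a fixed three-point condition have equicontinuous traces. Uniform limits of these traces are again weakly monotone parametrisations of $\Gamma$.

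### 2.1. Proof of Theorem 1.3

We pass to subsequences freely, and for now assume only $L_i\to L_\infty\in(0,\infty]$. Let $U_i$ be the harmonic map on $D$ with $U_i(e^{-z})=u_i(z)$ on $\{s=0\}$. Its energy is bounded by the trace theorem.

After relabelling the marked points, choose $M_i=M_{b_i,\varphi_i}$ with $M_i(\widehat P^j)=e^{-P_i^j}$. The maps $\widehat U_i=U_i\circ M_i$ have bounded energy and satisfy a fixed three-point condition. Their traces $\beta_i$ therefore converge uniformly to a weakly monotone parametrisation $\beta$ of $\Gamma$. The trace of $u_i$ is $\beta_i\circ M_i^{-1}$.

Let $b_i\to b$ and $e^{\mathrm i\varphi_i}\to e^{\mathrm i\varphi}$. There are two cases.

(a) If $|b|<1$, then $M_i$ converges to a Möbius map. The marked points have distinct limits, and the traces of $u_i$ converge uniformly.

(b) If $|b|=1$, define $\widehat P_*=-b$ and $e^{-P_*}=e^{\mathrm i\varphi}b$. Then $M_i\to e^{-P_*}$ smoothly away from $\widehat P_*$, and $M_i^{-1}\to\widehat P_*$ smoothly away from $e^{-P_*}$. Thus at least two marked points tend to $P_*$. Away from $P_*$, the traces of $u_i$ converge locally uniformly to the constant $\beta(\widehat P_*)$.

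In both cases, interior estimates and Lemma 2.1 give convergence in the asserted sense on $[0,L_\infty)\times S^1$. The limit $u_\infty$ is harmonic and has finite energy.

Suppose that $\ell_i\to0$, so that $L_\infty=\infty$. Having finite energy, $u_\infty$ extends harmonically across $w=0$. In case (a), strong convergence preserves stationarity away from the three limit points, and Corollary 2.3 applies.

In case (b), $u_\infty$ has constant trace and so is constant. Put $\hat f_i=-\log M_i$ on the preimage $\Omega_i$ of the half-collar. Every compact $K\subset\overline D\setminus\{\widehat P_*\}$ eventually lies in $\Omega_i$, and
$$\|\Delta\hat u_i\|_{L^2(K)}\le\sup_K|\hat f_i'|\,\|\Delta u_i\|_{L^2}\to0.$$
The trace of $\hat u_i$ on $\partial D$ is $\beta_i$. So Lemma 2.1, in conformal boundary charts, gives the convergence of $\hat u_i$. The limit is the harmonic extension of $\beta$. Away from the four points, stationarity passes to the limit by strong convergence.

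For the last assertion, suppose that $L_\infty<\infty$ in case (b), and that $\sigma_i\to0$. The functions $m_i(s)=\int_{S^1}\operatorname{Re}\phi_i\,d\theta$ satisfy
$$m_i'=2\int_{S^1}\partial_su_i\cdot\Delta u_i\,d\theta.$$
Their oscillation is thus $O(\tau_i)$. Their mean with weight $\rho^{-2}$ is $O(\sigma_i)$ by (2.1). Hence
$$\int_{S^1}\big(|\partial_su_\infty|^2-|\partial_\theta u_\infty|^2\big)\,d\theta=0\qquad\text{for }0<s<L_\infty.$$
As $u_\infty$ is constant on $\{s=0\}$, it extends harmonically across this circle, and the identity gives $\nabla u_\infty=0$ there. The holomorphic function $\partial_zu_\infty$ therefore vanishes, and $u_\infty$ is a constant in $\Gamma$.

After rescaling $s$ by $L_i/L_\infty$, however, the $u_i$ converge weakly in $H^1$ on the whole cylinder. Their traces at the other end then converge in $L^2$ to this constant, contradicting the disjointness of the curves. ∎

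### 2.2. Proof of Theorem 1.4

To apply Lemma 2.2 we need the following decomposition.

**Lemma 2.4.** *Let $u$ be a map on a collar with $L\ge1$, $E(u)\le E_0$ and $\tau<\infty$. Put $a=(\bar u(L)-\bar u(0))/L$. Then $u=as+h+v$, where*
$$\|\nabla v\|_{L^2}\le C\tau,\qquad \|\nabla h\|_{L^2(A_t)}\le CE_0^{1/2}e^{-d(t)}\quad\text{for }0\le t\le L-1.$$

*Proof of Theorem 1.4.* We drop the index $i$.

(i) The decomposition gives
$$\operatorname{Re}\phi\ge\tfrac12|a|^2-|\nabla(h+v)|^2,\qquad \int\rho^{-2}|\nabla(h+v)|^2\le C(1+L^2\tau^2).$$
Since $|a|\ge\alpha/L$ and $\int\rho^{-2}\simeq L^3$, integrating the first inequality against $\rho^{-2}$ yields
$$\alpha^2L\le C\big(\sigma L^{3/2}+1+L^2\tau^2\big).$$
Choose $\bar\ell$ so small that the constant term can be absorbed on the left. Then $1\le C(\sigma L^{1/2}+L\tau^2)$, and hence $\ell\le C(\sigma^2+\tau^2)$. Theorem 1.3 now provides the bubble.

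(ii) By (i) we have $\ell\le C\lambda$ and $|a|\le R/L\le C\lambda$. Take $T=\lfloor\log(1/\lambda)\rfloor$. Then $T\to\infty$, and $T\le\log(C/\ell)\le L/2-1$ for large $i$. For $k=0,\dots,T$, Lemma 2.4 gives
$$\|\nabla u\|_{L^2(A_k)}\le C(\lambda+e^{-k})\le Ce^{-k}.$$
By (2.1) and Cauchy–Schwarz, the bracket in Lemma 2.2 is at most
$$C\sum_{k=0}^T\frac{\|\rho^{-1}\Delta u\|_{L^2(A_k)}}{1+k}+Ce^{-T}\le C\lambda.$$
Consequently
$$\int_V|\phi|\le C\lambda\,N(V)\qquad\text{for all measurable }V\subset Z_T.\tag{2.3}$$

It remains to estimate $N(V)$. The distances between the $w_j$ are comparable to $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Let $r\le r'\le r''$ be the distances from $w$ to these three points. The triangle inequality gives $r'\ge c\varepsilon_1$ and $r''\ge c\varepsilon_2$, so
$$|\Pi(w)|\ge c\,r(r+\varepsilon_1)(r+\varepsilon_2).\tag{2.4}$$
Using polar coordinates about the nearest $w_j$, we find for every $V$ that
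$$N(V)\le1+C\int_0^\infty\frac{dr}{(r+\varepsilon_1)(r+\varepsilon_2)}\le\frac C{\varepsilon_2}\Big(1+\log\frac{\varepsilon_2}{\varepsilon_1}\Big).$$
This proves (1.2).

Now take $V=\hat f(D_{1/2})$, which lies in $Z_T$ for large $i$. Then $e^{-V}=M(D_{1/2})$, where $M$ is the Möbius map from Section 2.1. We have
$$|M'|\ge\tfrac14(1-|b|^2)\ \text{ on }\partial D,\qquad |M'|\le4(1-|b|^2)\ \text{ on }D_{1/2}.$$
Thus $\operatorname{diam}e^{-V}\le C(1-|b|^2)\le C\varepsilon_1$, and (2.4) gives
$$N(V)\le1+\frac C{\varepsilon_1\varepsilon_2}\sum_j\int_{e^{-V}}\frac{dA(w)}{|w-w_j|}\le\frac C{\varepsilon_2}.$$
By (2.3) and conformal invariance, $\|\Phi(\hat u_i)\|_{L^1(D_{1/2})}\le C\lambda_i/\varepsilon_{i,2}$. If this tends to zero, the holomorphic differential $\Phi(\hat u_\infty)$ vanishes on $D_{1/2}$, and hence on $D$. ∎

### 2.3. Asymptotics of the flow

We now prove Theorem 1.2, which together with the results quoted from [R] gives Theorem 1.1.

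*Step 1: choice of times.* Test functions with zero trace in (F3) give $\partial_tu=\Delta_gu$. Next, localise (F3) in time, with $\psi$ in a countable subset of $\mathcal K$ that is dense for the norm of $H^{1/2}\cap C^0$. By Lebesgue differentiation and density, for almost every $t$,
$$\int\big(\nabla\tilde u\cdot\nabla W+\Delta\tilde u\cdot W\big)\ge0\tag{2.5}$$
for all $W\in H^1$ whose traces, transported to $C_0$, are as in (F3).

By (F1) we can choose $t_i\in[i,i+1]$ at which (2.5) and admissibility hold, with $\tau_i+\sigma_i\to0$. The bound $E\ge\pi\operatorname{dist}(\Gamma^+,\Gamma^-)^2/L$ keeps $L$ away from zero, so the collars have uniform constants $c_0,c_1,c_2$.

Every subsequence has a further subsequence along which one fixed end degenerates. Theorem 1.3 therefore gives $\ell(t_i)\to0$. For any $\nu>0$, (F2) gives $|\dot\ell|\le C_\nu\sigma$ while $\nu\le\ell\le2\nu$. Since $\int_i^{i+1}\sigma\,dt\to0$, the function $\ell$ cannot cross this range during $[i,i+1]$ for large $i$. Hence $\ell(t)\to0$.

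After passing to a subsequence, Theorem 1.3 gives parts 1 and 2. At a non-degenerate end, strong convergence also gives $\|\Phi(u_i)\|_{L^1(Z_\Lambda)}\to0$.

Consider a degenerate end, with the notation of Section 2.1. Reversing $\theta$ if necessary, we have $M_i=M_{b^\pm(t_i),\varphi^\pm(t_i)}$. Thus $\beta_i=\gamma(\xi_i)$ with $\xi_i=\xi(t_i)\in\mathcal K$. For $|x-y|\le2\pi/3$, the three-point condition keeps $|\xi_i(x)-\xi_i(y)|$ uniformly below $2\pi$, so
$$|\xi_i(x)-\xi_i(y)|\le C|\beta_i(x)-\beta_i(y)|.$$
Hence $\xi_i-\mathrm{id}$ is bounded in $H^{1/2}$, and we may assume that $\xi_i\to\xi\in\mathcal K$ uniformly. Also $\widehat U_i\rightharpoonup\hat u_\infty$ in $H^1(D)$.

*Step 2: passage to the disc.* Regard $U_i$ as a map on the half-cylinder. The difference $u_i-U_i$ has zero trace on $\{s=0\}$ and bounded energy, and its Laplacian tends to zero in $L^2$. By linear $H^2$ estimates it subconverges in $H^1_{loc}$. Every limit is harmonic with finite energy and zero trace, and so vanishes. Therefore
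$$\|u_i-U_i\|_{H^1(Z_\Lambda)}\to0\qquad\text{for every }\Lambda.\tag{2.6}$$

Fix $\psi\in\mathcal K$, and let $\widehat W_i$ be the harmonic extension to $D$ of $\gamma'(\xi_i)(\psi-\xi_i)$. Its energy and supremum are bounded. Both quantities are conformally invariant, so the same bounds hold for $W_i=\widehat W_i\circ M_i^{-1}$, *however fast $M_i$ degenerates*.

Let $\chi(s)$ be a cut-off with $\chi(0)=1$ and support in $[0,1)$. Then $\chi W_i$ is bounded in $H^1(Z_1)$ and is allowed in (2.5). Since $U_i$ is harmonic, (2.5) and (2.6) give
$$\int_D\nabla\widehat U_i\cdot\nabla\widehat W_i=\int_{Z_1}\nabla U_i\cdot\nabla(\chi W_i)\ge-o(1).\tag{2.7}$$

*Step 3: strong convergence.* Set
$$\mathcal R(x,y)=\gamma(y)-\gamma(x)-\gamma'(x)(y-x).$$
On the strip $|x-y|\le\epsilon$ this function has Lipschitz constant at most $C\epsilon$. The double-integral formula for the $H^{1/2}$ norm shows that
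$$\beta-\beta_i-\gamma'(\xi_i)(\xi-\xi_i)=\mathcal R(\xi_i,\xi)\to0\quad\text{in }H^{1/2}.$$
So (2.7) with $\psi=\xi$ reads $\int_D\nabla\widehat U_i\cdot\nabla(\hat u_\infty-\widehat U_i)\ge-o(1)$. Together with weak convergence, this gives
$$\widehat U_i\to\hat u_\infty\quad\text{strongly in }H^1(D).\tag{2.8}$$
We can now pass to the limit in (2.7). For every $\psi\in\mathcal K$ and every $W\in H^1(D)$ with trace $\gamma'(\xi)(\psi-\xi)$,
$$\int_D\nabla\hat u_\infty\cdot\nabla W\ge0.\tag{2.9}$$

*Step 4: the fourth point.* We claim that $\hat u_\infty$ is stationary except at the three points $\widehat P^j$. We may assume that $\widehat P_*$ is not one of them. Lemma 2.1, applied to a constant sequence, shows that $\hat u_\infty\in W^{1,3}$ near $\widehat P_*$. Composing $\hat u_\infty$ with a local left inverse of $\gamma$ extends $\xi$ to a $W^{1,3}$ function on a neighbourhood of $\widehat P_*$ in $\overline D$ that avoids the $\widehat P^j$.

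Let $\Psi_t$ be the flow of a tangential field $X$ supported in this neighbourhood. Put $\xi_t=\xi\circ\Psi_t$, whose boundary values lie in $\mathcal K$, and extend $\mathcal R_t=\mathcal R(\xi,\xi_t)$ by zero. The map $\hat u_\infty\circ\Psi_t-\hat u_\infty-\mathcal R_t$ is allowed in (2.9). By convexity of $E$,
$$E(\hat u_\infty\circ\Psi_t)-E(\hat u_\infty)\ge\int_D\nabla\hat u_\infty\cdot\nabla\mathcal R_t.$$
As $\gamma\in C^3$,
$$|\nabla\mathcal R_t|\le C|\xi_t-\xi|\,\big(|\nabla(\xi_t-\xi)|+|\xi_t-\xi||\nabla\xi|\big).$$
In $L^3$ the first factor is $O(|t|)$ and the second is $o(1)$. By Hölder's inequality the last integral is $o(|t|)$. This holds for both signs of $t$, so the derivative of $E(\hat u_\infty\circ\Psi_t)$ at $t=0$ vanishes. That is (1.1) for $X$, and the claim follows.

Corollary 2.3 now shows that $\hat u_\infty$ is weakly conformal. Finally, by (2.6), conformal invariance and (2.8),
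$$\|\Phi(u_i)\|_{L^1(Z_\Lambda)}\le\|\Phi(\widehat U_i)\|_{L^1(D)}+o(1)\to0.$$
This proves part 3. ∎

## 3. Compactness of stationary maps

In [RS] the boundary $H^2$ estimate is quoted from Duzaar and Scheven [DS, Theorem 8.3], in a form that assumes a variational inequality. Theorems 1.3 and 1.4 assume only stationarity, so we prove Lemma 2.1 directly.

We use two classical linear estimates, which go back to Meyers [M] and Bojarski [B]. In each, the norm on the left is taken over the concentric disc or half-disc of half the radius.

**(M)** For $2<p<\infty$ there is $\epsilon_p>0$ with the following property. If $v\in H^1(B^+,\mathbb R^{n-1})$ vanishes on $I$ and $\Delta v=\operatorname{div}V+f$ with $|V|\le\epsilon_p|\nabla v|+k$, then
$$\|\nabla v\|_{L^p}\le C\big(\|k\|_{L^p}+\|f\|_{L^2}+\|v\|_{H^1}\big).$$

**(B)** There is $p_0\in(1,2)$ with the following property. If a complex function $K\in W^{1,p_0}$ on a disc satisfies $|\bar\partial K|\le\frac13|\partial K|+k$, then
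$$\|\nabla K\|_{L^2}\le C\big(\|k\|_{L^2}+\|K\|_{L^2}\big).$$

Both follow from the Calderón–Zygmund inequality. One writes the hypothesis as a linear equation with a small measurable coefficient, cuts off, and sums a Neumann series that converges for both exponents involved.

*Proof of Lemma 2.1.* All bounds below are uniform for large $i$. They hold on a half-disc independent of $i$, which we shrink finitely many times.

*Step 1: graph coordinates.* The $H^1_0(B^+)$ function with the same Laplacian as $u_i$ tends to zero in $H^2\subset C^0$. Subtracting it leaves harmonic maps that are bounded in $H^1$ and have uniformly convergent continuous traces on $I$. By Poisson's formula and reflection, these maps are equicontinuous near $0$. We may therefore assume that $u_i$ takes values in any prescribed neighbourhood of $u(0)$.

Choose orthonormal coordinates centred at $u(0)$ in which $\Gamma$ is locally the graph of a $C^3$ map $J$ into $\mathbb R^{n-1}$, with $J'(0)=0$. Drop the index $i$ and write $u=(y,J(y)+v)$, so that $v=0$ on $I$. We have
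$$|\nabla y|^2=|4y_z^2|\le|\phi|+|\nabla(J(y)+v)|^2.$$
Since $J'(y)$ is as small as we wish, it follows that $|\nabla y|\le2(|\phi|^{1/2}+|\nabla v|)$. Moreover,
$$\Delta v=-\operatorname{div}(J'(y)\nabla y)+f,\qquad |f|\le|\Delta u|.$$
Thus (M) shows, for each fixed $p\in(2,\infty)$, that
$$\phi\text{ bounded in }L^{p/2}\quad\Longrightarrow\quad\nabla u\text{ bounded in }L^p.\tag{3.1}$$

*Step 2: the $W^{1,3}$ bound.* By (2.2), the reflected function satisfies $\bar\partial\phi=F+c\,\delta_{x_i}$. Both $\phi$ and $F$ are bounded in $L^1$, so testing with a fixed cut-off bounds $c$. Hence $\phi$ is the Cauchy transform of a bounded measure, plus a holomorphic function bounded in $L^1$.

As $1/z\in L^{3/2}_{loc}$, we obtain a bound for $\phi$ in $L^{3/2}$, and (3.1) bounds $\nabla u$ in $L^3$. Together with strong interior convergence, this gives strong $H^1$ convergence up to $I$.

*Step 3: the $H^2$ bound.* Without an exceptional point we have $\bar\partial\phi=F$. Suppose $\nabla u$ is bounded in $L^p$ with $p>2$. Then $F$ is bounded in $L^r$, where $1/r=1/2+1/p$, so $\phi$ is bounded in $W^{1,r}\subset L^p$. By (3.1), $\nabla u$ is bounded in $L^{2p}$.

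Finitely many repetitions bound $\nabla u$ in $L^4$ and $\phi$ in $W^{1,p_0}$. By its symmetry, $\phi$ is real on $I$. Also $|\Delta v|\le C(|\Delta u|+|\nabla u|^2)$, so $v$ is bounded in $H^2$, and $v_z$ is real on $I$.

To treat $y$, we complete the square in $\phi$. Put
$$\mu=(1+|J'(y)|^2)^{1/2},\qquad \nu=\mu^{-1}J'(y)\cdot v_z,\qquad G=\mu y_z+\nu.$$
Then $\nu$ is bounded in $H^1$, and $G$ and $\bar\partial G$ are bounded in $L^2$. In the open half-disc, $G\in H^1_{loc}$. Furthermore,
$$G^2=\tfrac14\phi-v_z\cdot v_z+\nu^2$$
belongs to $W^{1,p_0}$ and is real on $I$. It suffices to bound $\partial G$ in $L^2$.

For $\epsilon>0$ let $K=G^2(|G|^4+\epsilon)^{-1/4}$. This is a smooth Lipschitz function of $G^2$, so $K\in W^{1,p_0}$. It is real on $I$, and $|K|\le|G|$. The chain rule gives
$$\partial K=a_1\partial G+a_2\overline{\bar\partial G},\qquad \bar\partial K=a_1\bar\partial G+a_2\overline{\partial G},$$
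where, with $t=|G|^4/(|G|^4+\epsilon)$,
$$|a_1|=\tfrac12t^{1/4}(4-t)\le2,\qquad |a_2|=\tfrac12t^{5/4}\le\tfrac13|a_1|.$$
Consequently
$$|a_1||\partial G|\le|\partial K|+|\bar\partial G|,\qquad |\bar\partial K|\le\tfrac13|\partial K|+3|\bar\partial G|.$$
Extend $K$ by $K(z^*)=\overline{K(z)}$ and apply (B). This bounds $a_1\partial G$ in $L^2$, independently of $\epsilon$.

As $\epsilon\to0$, we have $|a_1|\to3/2$ where $G\ne0$, while $\nabla G=0$ almost everywhere on $\{G=0\}$. Fatou's lemma therefore bounds $G$ in $H^1$. The same then holds for $y_z=(G-\nu)/\mu$. ∎

## 4. Controlling the Hopf differential

It remains to prove the two lemmas behind the estimate (2.3).

*Proof of Lemma 2.2.* Let $\chi(s)$ be an even cut-off with values in $[0,1]$, equal to $1$ on $[-T,T]$, supported in $(-T-1,T+1)$, and with $|\chi'|\le2$. The function $\Theta(z)=w^{-2}\Pi(w)$ is holomorphic on the doubled cylinder and vanishes at the marked points. We may thus use $\chi\Theta\psi$ in (2.2) for *any* test function $\psi$. This says that, in distributions,
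$$\bar\partial(\chi\Theta\phi)=\Theta H,\qquad H:=\chi F+\phi\,\bar\partial\chi\in L^1.$$

As a function of $w$, the product $\chi\Theta\phi$ has compact support in $\mathbb C\setminus\{0\}$. It is therefore the Cauchy transform of its $\bar\partial$-derivative. With $\omega=e^{-\zeta}$, this gives for almost every $z\in Z_T$
$$\phi(z)=\frac1\pi\int\frac{\Theta(\zeta)}{\Theta(z)}\,\frac{\omega}{\omega-w}\,H(\zeta)\,dA(\zeta).$$
The kernel equals
$$\frac{w^2}{\omega}\Big(\frac1{\omega-w}+\frac1{\Pi(w)}\cdot\frac{\Pi(\omega)-\Pi(w)}{\omega-w}\Big).$$
Since $\Pi$ is a monic cubic with roots on the unit circle, the difference quotient is bounded by $C(1+|\omega|^2)$ for $|w|\le1$. Also $|w|^2dA(z)=dA(w)$ and $\int_D|\omega-w|^{-1}dA(w)\le2\pi$. The modulus of the kernel therefore has integral over $z\in V$ at most
$$C\big(|\omega|^{-1}+|\omega|\big)N(V)\le Ce^{|\operatorname{Re}\zeta|}N(V).$$
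By Fubini's theorem, $\int_V|\phi|\le CN(V)\int e^{|s|}|H|$. The claim follows because $|H|$ is even in $s$, $|F|\le|\nabla u||\Delta u|$ and $|\phi|\le|\nabla u|^2$. ∎

*Proof of Lemma 2.4.* Let $v\in H^1_0$ solve $\Delta v=\Delta u$. By (2.1) and Hardy's inequality,
$$\|\nabla v\|_{L^2}^2\le\tau\|\rho v\|_{L^2}\le C\tau\|v/d\|_{L^2}\le C\tau\|\nabla v\|_{L^2}.$$
The harmonic map $u-v$ has energy at most $E_0$, and its mean over circles is affine with slope $a$. Hence $h=u-v-as$ has constant mean and energy at most $E_0$. Its Fourier expansion gives
$$\int_{S^1}|\nabla h|^2\,d\theta=\sum_{k\ge1}\big(e_k^-e^{-2ks}+e_k^+e^{-2k(L-s)}\big)\qquad\text{with }e_k^\pm\ge0,$$
since the mixed terms of $|h_s|^2$ and $|h_\theta|^2$ cancel. Comparing the two sums on $A_t$ with their values on $A_0$ and $A_{L-1}$ respectively, we obtain
$$\int_{A_t}|\nabla h|^2\le2E_0\big(e^{-2t}+e^{-2(L-1-t)}\big).\qquad ∎$$
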